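\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bj}{\mathbf{j}}

\title[A short proof of the perturbed vertex Ramsey threshold]
{A short proof of the vertex Ramsey threshold for randomly perturbed graphs}
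\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $(F,H)_v$-Ramsey if its vertices cannot be coloured red and blue
without creating a red $F$ or a blue $H$. Das, Morris and Treglown found the
number of random edges that must be added to a dense graph to make it
$(K_r,H)_v$-Ramsey with high probability. We give a short proof of their
theorem. Symmetry and averaging take the place of the regularity lemma, the
embedding algorithm and the exponential upper tail bounds of the earlier
proofs. We also prove in full the $0$-statement for families of graphs on which
those proofs rely. Beyond the first and second moment methods, we use only
Tur\'an's theorem, supersaturation and Janson's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$, $H$ and $G$ be graphs. A \emph{colouring} of $G$ will always mean an
assignment of red or blue to each vertex, and a subgraph is red (or blue) when
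all of its vertices are. We call $G$ \emph{$(F,H)_v$-Ramsey} if each of its
colourings produces a red copy of $F$ or a blue copy of $H$. For complete graphs
$G$ this property is decided by the pigeonhole principle. It is more delicate
when some or all of the edges of $G$ are random.

\subsection{Vertex Ramsey properties of random graphs}

\L uczak, Ruci\'nski and Voigt~\cite{lrv} located the threshold at which the
binomial random graph $G(n,p)$ becomes $(H,H)_v$-Ramsey, and
Kreuter~\cite{kreuter} extended their result to two different graphs. The answer
is expressed through the following parameters.

\begin{dfn}\label{def:beta}
The \emph{$1$-density} of a graph $H$ is
\[
m_1(H):=\max\left\{\frac{e_J}{v_J-1}: J\subseteq H,\ e_J\ge 1\right\}.
\]
For nonempty graphs $F$ and $H$ with $m_1(F)\le m_1(H)$, put
\[
\beta(F,H)=\beta(H,F):=\max\left\{\frac{m_1(F)+e_J}{v_J}:
J\subseteq H,\ e_J\ge 1\right\}.
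\]
Both maxima are taken to be $0$ if $H$ has no edges.
\end{dfn}

Taking $J$ to attain $m_1(H)$ gives the first of the inequalities
\begin{equation}\label{eq:between}
m_1(F)\le \beta(F,H)\le m_1(H),
\end{equation}
and the second follows from $e_J\le m_1(H)(v_J-1)$. In particular, the
definition is unambiguous when $m_1(F)=m_1(H)$. It combines the five cases in
the definition of $\beta$ in~\cite{dmt}. If both graphs have edges, then $\beta$
is Kreuter's density, as edgeless subgraphs $J$ with $v_J\ge2$ would never
attain the maximum. If only $H$ has edges, then $\beta=\max_J e_J/v_J$. Finally,
$\beta=0$ exactly when neither graph has an edge.

Kreuter's theorem says that, for graphs $F$ and $H$ with edges, $G(n,p)$ becomes
$(F,H)_v$-Ramsey around $p=n^{-1/\beta(F,H)}$. We shall not assume this result.

\subsection{Randomly perturbed graphs}

Following Bohman, Frieze and Martin~\cite{bfm}, we now add the edges of $G(n,p)$
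to an arbitrary graph $G_n$ on $[n]$ whose density $e(G_n)/\binom n2$ is at
least a fixed $d>0$. Krivelevich, Sudakov and Tetali~\cite{kst} determined when
$G_n\cup G(n,p)$ must contain a given graph $H$, which is the same as being
$(K_1,H)_v$-Ramsey. Das, Morris and Treglown~\cite{dmt} solved the problem with
any clique in place of $K_1$, in terms of the next parameter.

\begin{dfn}\label{def:mstar}
For integers $r\ge1$ and $k\ge2$ and a nonempty graph $H$, let
\[
m^*(K_r,H;k):=\max_{r_1+\dots+r_k\le r-1}\ \min_{H=H_1\cup\dots\cup H_k}\
\max_{i:\,H_i\ne\emptyset}\ \beta(K_{r_i+1},H_i).
\]
The $r_i$ range over non-negative integers, and $H_1,\dots,H_k$ are the
subgraphs induced by a partition of $V(H)$ into $k$ possibly empty sets.
\end{dfn}

The purpose of this paper is to give a simpler proof of their main result.

\begin{thm}[Das, Morris and Treglown {\cite[Theorem 1.11]{dmt}}]\label{thm:main}
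Fix $d\in(0,1)$, and define the integer $k\ge2$ by $1-1/(k-1)<d\le 1-1/k$. Let
$r\ge1$, let $H$ be a nonempty graph, and set $m:=m^*(K_r,H;k)$.
\begin{enumerate}[label=(\roman*)]
\item If $m>0$, there are graphs $G_n$ on $[n]$ of density at least $d$ such
that, whenever $p=o(n^{-1/m})$, with high probability $G_n\cup G(n,p)$ is not
$(K_r,H)_v$-Ramsey.
\item If $m>0$ and $p=\omega(n^{-1/m})$, then for all graphs $G_n$ on $[n]$ of
density at least $d$, with high probability $G_n\cup G(n,p)$ is
$(K_r,H)_v$-Ramsey.
\item If $m=0$, all sufficiently large graphs of density at least $d$ are
$(K_r,H)_v$-Ramsey.
\end{enumerate}
\end{thm}

In the notation of~\cite{dmt}, this reads $p(n;K_r,H,d)=n^{-1/m^*(K_r,H;k)}$. We
refer to (i) as the \emph{$0$-statement}, and to (ii) and (iii) as the
\emph{$1$-statement}. Calbet, Falgas-Ravry and Hyde~\cite{cfh} have recently
extended the theorem to arbitrary graphs and any number of colours.

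\subsection{Some intuition for the proof}

The proofs of the $1$-statement in~\cite{dmt} and~\cite{cfh} apply the
regularity lemma to $G_n$ and then run an embedding algorithm. The algorithm
calls on a robust form of Kreuter's theorem~\cite[Theorem 2.8]{dmt}, which has
to hold in every vertex set that might be visited. That result is in turn proved
by randomly sparsifying the copies of a subgraph, and by using an exponential
upper tail bound for subgraph counts together with Kim--Vu concentration. Three
observations allow us to do without all of this.

First, we look for small sets that contain a red $F'$ \emph{or} a blue $H'$, for
every pair $(F',H')$ that is relevant at the given value of $p$, and we do not
ask which alternative holds. Any $k$ such sets that are completely joined in
$G_n$ contain a red $K_r$ or a blue $H$. There is then nothing for an algorithm
to decide. All we need from $G_n$ is that a positive proportion of the
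$k$-tuples of small sets are completely joined, and this is supersaturation.

Second, a family of disjoint copies of a graph in $G(n,p)$ can be chosen so that
its position is uniformly random. Linearity of expectation then tells us how it
sits with respect to $G_n$.

Third, it is enough to succeed with probability bounded away from zero, because
the experiment can be repeated. This lets us average over the choices made in
different parts, with no union bound over those choices.

For the $0$-statement we use the colouring of~\cite{dmt}. It rests on a version
of Kreuter's $0$-statement for families of graphs, whose proof is sketched
in~\cite{dmt} and which is quoted in~\cite{cfh}. We prove it by growing a
tree-like subgraph, in such a way that the very first overlap yields a graph too
dense to appear in $G(n,p)$.

Several ingredients are taken from earlier work. The growth of a subgraph inside
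a minimal non-colourable configuration is Kreuter's method~\cite{kreuter}; see
the account in~\cite[Section 2.1.1]{dmt}. Also due to Kreuter is the plan of
packing copies of one graph by Tur\'an's theorem and then finding the other graph
in every transversal. Lemma~\ref{lem:join} is a bounded-size version of the
argument by which Calbet, Falgas-Ravry and Hyde~\cite[Section 3]{cfh} treat
complete multipartite graphs $G_n$. Amplification by repetition is the familiar
device of Bollob\'as and Thomason~\cite{bt}. The main new step is
Theorem~\ref{thm:robust}, which reduces a general dense graph to the complete
multipartite case.

\subsection{Notation}

We write $v_G$ or $v(G)$ for the number of vertices of $G$, and $e_G$ or $e(G)$
for the number of edges. A graph is \emph{nonempty} if it has a vertex. Unions
and intersections of graphs are taken on vertex sets and edge sets
simultaneously. An event holds \emph{with high probability} (w.h.p.) if its
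probability is $1-o(1)$ as $n\to\infty$. For a subset $\cA$ of a finite set $X$
that is clear from the context, $\mu(\cA):=|\cA|/|X|$. We often use that $G(n,p)$
can be coupled to contain the union of $K$ independent copies of $G(n,p/K)$.

\subsection{Organisation of the paper}

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, apart from
Theorem~\ref{thm:robust}, which is proved in Section~\ref{sec:robust}. In
Section~\ref{sec:conc} we show that the same argument works when $K_r$ is
replaced by an arbitrary graph.

\section{Proof of the perturbed threshold}\label{sec:proof}

\subsection{The 0-statement}

\subsubsection{Colouring a random graph to avoid two families}

The following statement is \cite[Proposition 2.1]{dmt}.

\begin{prop}\label{prop:families}
Let $m>0$, and let $\cF$ and $\cH$ be finite families of nonempty graphs such
that $\beta(F,H)\ge m$ for all $F\in\cF$ and $H\in\cH$. If $p=o(n^{-1/m})$, then
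w.h.p.\ $G(n,p)$ has a colouring with no red copy of a member of $\cF$ and no
blue copy of a member of $\cH$.
\end{prop}

\begin{proof}
If a family is empty, we use only its colour. Otherwise, by symmetry, we may
assume that the least $1$-density in $\cF\cup\cH$ is attained by some
$F_0\in\cF$. Write $p=\eps n^{-1/m}$, where $\eps=o(1)$, and define
\[
a:=\min\{1,m_1(F_0)/m\},\qquad f(X):=v_X-e_X/m,\qquad g(X):=av_X-e_X/m
\]
for graphs $X$. The probability that $G(n,p)$ contains a copy of $X$ is at most
$n^{f(X)}\eps^{e_X}$.

Each $H\in\cH$ has a subgraph $J$ with $e_J\ge1$ and $f(J)\le a$. This follows
from $\beta(F_0,H)\ge m$ when $a<1$, and from $m_1(H)\ge m_1(F_0)\ge m$ when
$a=1$. If $a=0$, then w.h.p.\ none of these subgraphs appears, and we colour
everything blue. So suppose that $a>0$. Each $F\in\cF$ satisfies $m_1(F)\ge am$,
and hence has a subgraph $I$ with $e_I\ge1$ and $g(I)\le a$.

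It suffices to avoid one subgraph of each forbidden graph. We may therefore
replace each member of $\cH$ by a subgraph minimising $f$, and each member of
$\cF$ by a subgraph minimising $g$, among subgraphs with at least one edge. Both
$f$ and $g$ are at least $a$ on nonempty edgeless graphs. Thus, for all
$J\in\cH$ and $I\in\cF$ and all nonempty $J'\subseteq J$ and $I'\subseteq I$, we
now have
\begin{equation}\label{eq:cores}
f(J)\le\min\{a,f(J')\}\qquad\text{and}\qquad g(I)\le\min\{a,g(I')\}.
\end{equation}

Suppose that a graph $G$ has no colouring of the required kind. Choose
collections $\cI$ and $\cJ$ of copies in $G$ of members of $\cF$ and $\cH$
respectively, minimal such that every colouring has a red member of $\cI$ or a
blue member of $\cJ$. Both collections are nonempty, and they have the following
property.
\begin{itemize}
\item[($*$)] If $X$ belongs to one collection and $u\in V(X)$, then some $Y$ in
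the other collection has $V(X)\cap V(Y)=\{u\}$.
\end{itemize}
To see this, say $X\in\cI$. By minimality, there is a colouring in which $X$ is
the only red member of $\cI$ and no member of $\cJ$ is blue. Recolouring $u$
must create a blue $Y\in\cJ$, which contains $u$ and no other vertex of $X$.

We now grow subgraphs $S_0\subseteq S_1\subseteq\cdots$ of $G$. For as long as
the process runs, we keep a copy $J_t\in\cJ$ and a marked vertex $u_t\in V(J_t)$
such that
\begin{equation}\label{eq:invariant}
f(S_t)\le a,\qquad J_t\subseteq S_t,\qquad
\text{all neighbours of $u_t$ in $S_t$ lie in $V(J_t)$.}
\end{equation}
To begin, let $S_0=J_0$ be any member of $\cJ$ and let $u_0$ be any of its
vertices. Given $S_t$, use ($*$) to choose $I\in\cI$ meeting $J_t$ exactly in
$u_t$. For each $w\in W:=V(I)\setminus V(S_t)$, use ($*$) again to choose
$J^w\in\cJ$ meeting $I$ exactly in $w$. Form $S_{t+1}$ from $S_t$ by adding the
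graphs $J^w$ one at a time, followed by the edges of $I$. Call this step
\emph{clean} if $I$ meets $S_t$ only in $u_t$, and the $J^w$ are vertex-disjoint
from $S_t$ and from each other.

Adding $J^w$ to a graph $X$ changes $f$ by $f(J^w)-f(J^w\cap X)$. By
\eqref{eq:cores}, this is at most $a$, and it is at most $0$ if $J^w$ meets $X$.
Let $x$ be the number of $J^w$ that meet the graph to which they are added. No
$J^w$ contains an edge of $I$, so
\begin{equation}\label{eq:step}
f(S_{t+1})-f(S_t)\le a(|W|-x)-\frac{e(I)-e(I\cap S_t)}{m}
=g(I)-g(I\cap S_t)-ax.
\end{equation}
By \eqref{eq:invariant} and the choice of $I$, the vertex $u_t$ is isolated in
$I\cap S_t$. Hence $g(I\cap S_t)=a+g(I')$, where $I':=(I\cap S_t)-u_t$. It
follows from \eqref{eq:cores} that $g(I)-g(I\cap S_t)$ is at most $0$ if $I'$
has no vertices, and at most $-a$ otherwise.

Consequently, if the step is not clean, then $f(S_{t+1})\le f(S_t)-a\le0$, and
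we stop. If it is clean, then $f(S_{t+1})\le a$ and $W\ne\emptyset$. In this
case we pick $w\in W$, set $J_{t+1}:=J^w$, and let $u_{t+1}$ be a vertex of
$J^w$ other than $w$. This restores \eqref{eq:invariant}.

The graph $S_0$ has an edge and every clean step adds one. The process therefore
stops, at some graph $S_t$ with
\[
t\ge1,\qquad f(S_t)\le0,\qquad e(S_t)\ge t.
\]
We count the possibilities for $S_t$ up to isomorphism, over all $G$. There are
boundedly many choices for $(S_0,u_0)$. Each of the $t-1$ clean steps attaches a
graph of bounded size at the marked vertex and marks one of the new vertices, so
it too has boundedly many outcomes. The last step adds boundedly many vertices
and edges to a graph of order $O(t)$, so its number of outcomes is at most
polynomial in $t$. Altogether there are at most $C^t$ possibilities, where
$C=C(\cF,\cH)$. Each appears in $G(n,p)$ with probability at most $\eps^t$, so
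the required colouring fails to exist with probability at most
$\sum_{t\ge1}(C\eps)^t=o(1)$.
\end{proof}

\subsubsection{Proof of the 0-statement}\label{sec:zero}

This deduction is the one in~\cite{dmt}. Let $G_n$ be the balanced complete
$k$-partite graph, with parts $V_1,\dots,V_k$. Its density is at least
$1-1/k\ge d$. Fix $(r_1,\dots,r_k)$ attaining the maximum in
Definition~\ref{def:mstar}, and let $\cH_i$ consist of the nonempty induced
subgraphs $H'$ of $H$ with $\beta(K_{r_i+1},H')\ge m$. By
Proposition~\ref{prop:families}, w.h.p.\ $G(n,p)$ has, for each $i\in[k]$, a
colouring with no red $K_{r_i+1}$ and no blue member of $\cH_i$. Use the $i$th
of these colourings on $V_i$.

Inside each $V_i$, the graph $G_n\cup G(n,p)$ has only random edges. A red clique
therefore has at most $r_1+\dots+r_k\le r-1$ vertices. A blue copy of $H$ would
be split by the parts into $H_1\cup\dots\cup H_k$, and the choice of
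$(r_1,\dots,r_k)$ would force $H_i\in\cH_i$ for some $i$. The colouring of $V_i$
rules this out, which proves Theorem~\ref{thm:main}(i). \qed

\subsection{The 1-statement}

\subsubsection{Structure in dense graphs}

Our only information about $G_n$ comes from the supersaturated form of the
Erd\H{o}s--Stone theorem.

\begin{thm}[Erd\H{o}s and Simonovits~\cite{es}]\label{thm:supersat}
Given $k\ge2$, $s\ge1$ and $d>1-1/(k-1)$, there is $\delta>0$ such that, for all
large $n$, every $n$-vertex graph of density at least $d$ contains at least
$\delta n^{ks}$ copies of the complete $k$-partite graph with parts of size $s$.
\end{thm}

In a coloured graph, we say that a set or tuple of vertices \emph{settles} a
pair $(F',H')$ if the subgraph it induces contains a red $F'$ or a blue $H'$.
With $r$, $H$, $k$ and $m$ as in Theorem~\ref{thm:main}, let $\cP$ be the set of
pairs $(F',H')$ in which $F'\in\{K_1,\dots,K_r\}$, the graph $H'$ is a nonempty
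induced subgraph of $H$, and $\beta(F',H')\le m$.

\begin{lem}\label{lem:join}
Let $T_1,\dots,T_k$ be disjoint vertex sets in a coloured graph, with all edges
present between different sets. If each $T_i$ settles every pair in $\cP$, then
the graph contains a red $K_r$ or a blue $H$.
\end{lem}

\begin{proof}
Let $r_i\ge0$ be the order of the largest red clique in $T_i$. If
$\sum_ir_i\ge r$, these cliques together contain a red $K_r$. Otherwise
Definition~\ref{def:mstar} provides a partition $H=H_1\cup\dots\cup H_k$ with
$(K_{r_i+1},H_i)\in\cP$ whenever $H_i$ is nonempty. Since $T_i$ has no red
$K_{r_i+1}$, it has a blue $H_i$, and these pieces combine into a blue $H$.
\end{proof}

\subsubsection{A probabilistic tool}

To find such sets, we show that $G(n,p)$ can settle several pairs at once within
a prescribed family of tuples. Fix a list $(F_1,H_1),\dots,(F_\ell,H_\ell)$ of
pairs of nonempty graphs, and put $X_j:=[n]^{v(F_j)v(H_j)}$. For a graph $\Gamma$
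on $[n]$ and a family $\cA\subseteq X_1\times\dots\times X_\ell$, write
$\Gamma\to\cA$ if, for every colouring of $\Gamma$, there is
$(x_1,\dots,x_\ell)\in\cA$ such that $x_j$ settles $(F_j,H_j)$ for all
$j\in[\ell]$. This property is preserved when edges are added to $\Gamma$.

\begin{thm}\label{thm:robust}
Suppose that $m>0$, that $\beta(F_j,H_j)\le m$ for all $j\in[\ell]$, and that
$p=\omega(n^{-1/m})$. Then, for every $\cA\subseteq X_1\times\dots\times X_\ell$,
\[
\PP[G(n,p)\to\cA]\ge\mu(\cA)-o(1),
\]
where the error term does not depend on $\cA$.
\end{thm}

We postpone the proof to Section~\ref{sec:robust}.

\subsubsection{Proof of the 1-statement}\label{sec:one}

If $m=0$, then every pair in $\cP$ consists of $K_1$ and an edgeless graph, and
so is settled by any $v_H$ vertices. Part (iii) now follows from
Lemma~\ref{lem:join} and Theorem~\ref{thm:supersat} with $s=v_H$.

For part (ii), let $s:=\sum_{(F',H')\in\cP}v_{F'}v_{H'}$, and form a list by
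writing out the pairs of $\cP$ $k$ times in succession. The corresponding product
$X_1\times\dots\times X_\ell$ is $([n]^s)^k$. Let $\cA$ consist of those
$(T_1,\dots,T_k)\in([n]^s)^k$ whose $ks$ entries are distinct and in which $T_i$
is completely joined to $T_j$ in $G_n$ for all $i\ne j$. By
Theorem~\ref{thm:supersat}, $\mu(\cA)\ge\delta$ for a constant $\delta>0$ and all
large $n$. By Lemma~\ref{lem:join}, if $\Gamma\to\cA$, then $G_n\cup\Gamma$ is
$(K_r,H)_v$-Ramsey.

Fix $K\in\mathbb N$, and take $K$ independent copies of $G(n,p/K)$ inside
$G(n,p)$. Theorem~\ref{thm:robust} applies to each of them, so
\[
\PP\big[G_n\cup G(n,p)\text{ is not $(K_r,H)_v$-Ramsey}\big]
\le(1-\delta+o(1))^K.
\]
As $K$ is arbitrary and $\delta$ does not depend on $K$, the left-hand side
tends to $0$. \qed

\section{Robust Ramsey properties of random graphs}\label{sec:robust}

It remains to prove Theorem~\ref{thm:robust}, for which we need two standard
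facts.

\subsection{Probabilistic tools}

The first is Janson's inequality~\cite{janson}; see
also~\cite[Theorem 2.14]{jlr}.

\begin{lem}\label{lem:janson}
Let $(Q_b)_{b\in\cB}$ be a nonempty finite family of subgraphs of $K_n$, each
with at least one edge, and let $q>0$. Set $\lambda:=\sum_bq^{e(Q_b)}$ and
$\Delta:=\sum q^{e(Q_b\cup Q_{b'})}$, where the second sum is over ordered pairs
$(b,b')$, including those with $b=b'$, for which $Q_b$ and $Q_{b'}$ share an
edge. The probability that $G(n,q)$ contains no $Q_b$ is at most
$\exp(-\lambda^2/(2\Delta))$.
\end{lem}

The second is Kreuter's bound on vertex-disjoint copies (see~\cite{kreuter}
and~\cite[Theorem 3.29]{jlr}), whose short proof we include. A \emph{labelled
copy} of $H$ is an embedding of $H$, regarded as a tuple of $v_H$ vertices.

\begin{lem}\label{lem:packing}
Let $H$ be a nonempty graph, and let $\Phi:=\min_Jn^{v_J}q^{e_J}$, taken over
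nonempty $J\subseteq H$. If $1\le N=o(\Phi)$, then w.h.p.\ $G(n,q)$ contains $N$
vertex-disjoint copies of $H$.
\end{lem}

\begin{proof}
Let $Z$ count the labelled copies of $H$ in $G(n,q)$, and let $Y$ count the
ordered pairs of such copies, equal or not, that share a vertex. Put
$\lambda:=\EE[Z]=\Theta(n^{v_H}q^{e_H})$. Sorting the pairs by their intersection
$J$ gives
\[
\operatorname{Var}[Z]\le\EE[Y]=O\Big(\sum_Jn^{2v_H-v_J}q^{2e_H-e_J}\Big)
=O(\lambda^2/\Phi)=o(\lambda^2/N).
\]
By the inequalities of Chebyshev and Markov, w.h.p.\ $Z\ge\lambda/2$ and
$Y\le\lambda^2/(4N)$. The auxiliary graph that joins distinct intersecting copies
has $Z$ vertices and average degree $Y/Z-1$. By Tur\'an's theorem~\cite{turan},
it has an independent set of size at least $Z^2/Y\ge N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:robust}}

We use induction on $\ell$. None of the error terms below depends on $\cA$.

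\subsubsection{One pair}

Let $\ell=1$, and write $(F,H)$ for the pair. Swapping the colours if necessary,
assume that $m_1(F)\le m_1(H)$, and let $V(F)=[v_F]$. Take independent copies
$\Gamma_1$ and $\Gamma_2$ of $G(n,q)$ inside $G(n,p)$, where
$q:=p/2=wn^{-1/m}$ and $w\to\infty$. Define
\[
a:=m_1(F)/m,\qquad M:=\lceil n^aw^{-1/v_F}\rceil,\qquad N:=v_FM.
\]
By \eqref{eq:between}, $0\le a\le1$, and so $N=o(n)$. For each $J\subseteq H$
with an edge, $\beta(F,H)\le m$ gives $v_J-e_J/m\ge a$, whence
$n^{v_J}q^{e_J}\ge wn^a=\omega(N)$. For each $I\subseteq F$ with an edge, we have
$a(v_I-1)\ge e_I/m$, whence
\begin{equation}\label{eq:scale}
M^{v_I-1}q^{e_I}\ge w^{e_I-(v_I-1)/v_F}\ge w^{1/v_F}.
\end{equation}

We first expose $\Gamma_1$. By Lemma~\ref{lem:packing}, the event $\cE$ that it
contains $N$ vertex-disjoint copies of $H$ holds w.h.p. When $\cE$ holds, choose
uniformly at random an array $(D_{i,j})_{i\in[v_F],\,j\in[M]}$ of vertex-disjoint
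labelled copies of $H$ in $\Gamma_1$. For $\bj=(j_1,\dots,j_{v_F})\in[M]^{v_F}$,
let $x(\bj)\in[n]^{v_Fv_H}$ be the concatenation of
$D_{1,j_1},\dots,D_{v_F,j_{v_F}}$, and set
\[
\cB:=\{\bj\in[M]^{v_F}:x(\bj)\in\cA\}.
\]
This experiment is invariant under permutations of $[n]$. Conditional on $\cE$,
each $x(\bj)$ is therefore uniformly distributed over the tuples with distinct
entries, and so
\begin{equation}\label{eq:symmetry}
\EE[\mu(\cB)\mid\cE]\ge\mu(\cA)-O(1/n).
\end{equation}

Now fix $\Gamma_1$ and the array, and suppose that
$\mu(\cB)\ge w^{-1/(2v_F)}$. A \emph{transversal} is a choice of one vertex
$y_{i,j}$ from each $D_{i,j}$. Given a transversal and $\bj\in\cB$, let $Q_\bj$
be the copy of $F$ in $K_n$ in which $y_{i,j_i}$ plays the role of $i$. We claim
that w.h.p.
\begin{equation}\label{eq:transversal}
\text{for every transversal, there is $\bj\in\cB$ with $Q_\bj\subseteq\Gamma_2$.}
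\end{equation}
This is immediate if $F$ has no edges. Otherwise, fix a transversal and apply
Lemma~\ref{lem:janson} to $(Q_\bj)_{\bj\in\cB}$, for which
$\lambda=|\cB|q^{e_F}$. If $\bj$ and $\bj'$ agree exactly on the coordinates in
$U$, then $Q_\bj\cap Q_{\bj'}$ is a copy of $F[U]$. Summing over the induced
subgraphs $I$ of $F$ with an edge, and using \eqref{eq:scale}, we find that
\[
\Delta\le\sum_I|\cB|M^{v_F-v_I}q^{2e_F-e_I}
\le\frac{2^{v_F}\lambda^2}{\mu(\cB)Mw^{1/v_F}}
\le\frac{2^{v_F}\lambda^2}{Mw^{1/(2v_F)}}.
\]
There are $v_H^{v_FM}$ transversals, so \eqref{eq:transversal} fails with
probability at most
\[
\exp\Big(M\big(v_F\log v_H-2^{-v_F-1}w^{1/(2v_F)}\big)\Big)=o(1),
\]
as claimed.

Next we check that \eqref{eq:transversal} implies $\Gamma_1\cup\Gamma_2\to\cA$.
Given a colouring, let $y_{i,j}$ be a red vertex of $D_{i,j}$ if it has one, and
any of its vertices otherwise. Take $\bj\in\cB$ with $Q_\bj\subseteq\Gamma_2$.
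Either $Q_\bj$ is a red copy of $F$, or some $y_{i,j_i}$ is blue, in which case
$D_{i,j_i}$ is a blue copy of $H$. In both cases $x(\bj)\in\cA$ settles $(F,H)$.

Thus, conditional on $\Gamma_1$ and the array, $\Gamma_1\cup\Gamma_2\to\cA$ holds
with probability at least $\mu(\cB)-o(1)$. This bound is also valid, trivially,
when $\mu(\cB)<w^{-1/(2v_F)}$. Taking expectations, and using \eqref{eq:symmetry}
and $\PP[\cE]=1-o(1)$, completes the case $\ell=1$.

\subsubsection{Several pairs}

Let $\ell\ge2$, and take independent copies $\Gamma$ and $\Gamma'$ of $G(n,p/2)$
inside $G(n,p)$. For $x\in X_1$, let
$\cA_x:=\{z\in X_2\times\dots\times X_\ell:(x,z)\in\cA\}$, and define
\[
\cA':=\{x\in X_1:\Gamma'\to\cA_x\}.
\]
If $\Gamma\to\cA'$, then $\Gamma\cup\Gamma'\to\cA$. Indeed, in any colouring
some $x\in\cA'$ settles the first pair in $\Gamma$, and then some $z\in\cA_x$
settles the remaining pairs in $\Gamma'$. The family $\cA'$ is determined by
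$\Gamma'$, so it is independent of $\Gamma$. Applying the case $\ell=1$ to
$\Gamma$, and then the induction hypothesis to $\Gamma'$, we obtain
\begin{align*}
\PP[G(n,p)\to\cA]\ge\EE[\mu(\cA')]-o(1)
&=\frac1{|X_1|}\sum_{x\in X_1}\PP[\Gamma'\to\cA_x]-o(1)\\
&\ge\frac1{|X_1|}\sum_{x\in X_1}\mu(\cA_x)-o(1)=\mu(\cA)-o(1).
\end{align*}
This proves Theorem~\ref{thm:robust}, and with it Theorem~\ref{thm:main}. \qed

\section{Concluding remarks}\label{sec:conc}

Cliques played no part in Proposition~\ref{prop:families} or
Theorem~\ref{thm:robust}, and the proof extends at once to any pair of nonempty
graphs $(F,H)$. As in~\cite[Section 4]{dmt}, call a tuple $(\cF_1,\dots,\cF_k)$
of families of nonempty induced subgraphs of $F$ a \emph{$k$-cover} if every
partition $F=F_1\cup\dots\cup F_k$ has $F_i\in\cF_i$ for some $i$. Set
\[
m:=\max_{\text{$k$-covers }(\cF_1,\dots,\cF_k)}\ \min_{H=H_1\cup\dots\cup H_k}\
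\max_{i:\,H_i\ne\emptyset}\ \min_{F'\in\cF_i}\beta(F',H_i).
\]
Then Theorem~\ref{thm:main} holds with this $m$ and with $F$ in place of $K_r$.

For the $0$-statement, which is~\cite[(4.3)]{dmt}, take a maximising cover and
argue as in Section~\ref{sec:zero}. In $V_i$, avoid red members of $\cF_i$, and
avoid blue copies of each nonempty induced $H'\subseteq H$ that has
$\beta(F',H')\ge m$ for all $F'\in\cF_i$.

For the $1$-statement, let $\cP$ consist of all pairs of nonempty induced
subgraphs $F'\subseteq F$ and $H'\subseteq H$ with $\beta(F',H')\le m$. In the
proof of Lemma~\ref{lem:join}, let $\cF_i$ be the family of nonempty induced
subgraphs of $F$ with no red copy in $T_i$. If there is no red $F$, these
families form a $k$-cover. Some partition of $H$ therefore has, for each nonempty
$H_i$, a graph $F'\in\cF_i$ with $(F',H_i)\in\cP$. Hence $T_i$ contains a blue
$H_i$, and we obtain a blue $H$. Section~\ref{sec:one} now applies unchanged,
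except that we take $s=v_F+v_H$ when $m=0$. This reproves the two-colour case of
the theorem of Calbet, Falgas-Ravry and Hyde~\cite{cfh}.

Finally, we have used the assumptions $p=o(n^{-1/m})$ and $p=\omega(n^{-1/m})$
of Theorem~\ref{thm:main} in an essential way. In general they cannot be relaxed
to $p\le cn^{-1/m}$ and $p\ge Cn^{-1/m}$. For most pairs of cliques they can, by
a separate assertion in~\cite[Corollary 1.12]{dmt}, and our argument does not
address that refinement.

\end{document}
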